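\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{main}{Main Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\newcommand{\len}{\mathop{\rm len}\nolimits}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\pf}{\noindent Proof: }

\begin{document}

\title{The Universality Theorem in Positive Characteristic\\ and Its Optimal Ampleness Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Preliminary}

Let $M$ be a smooth projective surface over an algebraically closed field $\Bbbk$. A line bundle $L$ on $M$ is $k$-very ample if $H^0(L)\to H^0(L|_Z)$ is onto for every subscheme $Z$ of length $k+1$. G\"ottsche [Got] conjectured that the nodal curves in a sufficiently ample linear system are counted by universal polynomials. In [Liu] this universality theorem is given in characteristic zero for $(5\delta-1)$-very ample bundles. Tzeng [Tz] proved it by degeneration. The weakest known ampleness hypothesis on a general surface is that of Kool, Shende and Thomas.

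\begin{theo}[{[KST, Proposition 2.1, Theorem 4.1]}]\label{kst}
For each $\delta\geq1$ there is a polynomial $T_\delta$ of degree $\delta$ with the following property. If ${\rm char}\,\Bbbk=0$ and $L$ is $\delta$-very ample, a general $\delta$-dimensional linear subsystem of $|L|$ contains exactly
\begin{equation}\label{count}
T_\delta\bigl(c_1(L)^2,\ c_1(L)c_1(M),\ c_1(M)^2,\ c_2(M)\bigr)
\end{equation}
$\delta$-nodal curves. Its other members are reduced of cogenus $<\delta$.
\end{theo}

In [Kl] Kleiman posed the problem of deciding when G\"ottsche's conjectures hold in positive characteristic. The proof in [KST] uses generic smoothness and topological Euler characteristics, and the proof in [Tz] uses algebraic cobordism in characteristic zero. The geometry also changes. Tyomkin [Ty] found toric surfaces on which the general curve of a given genus is not nodal, although Christ, He and Tyomkin [CHT] showed that this does not happen on the plane.

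Let $\kappa_p(\delta)$ be the least $k$ such that the number of $\delta$-nodal curves in a general $\delta$-dimensional subsystem equals (\ref{count}) for every $k$-very ample line bundle on every surface of characteristic $p$. We prove the following theorem.

\begin{main}
Let $p$ be a prime and let $\delta\geq 1$.

(i). If $p\geq17$, then $\kappa_p(\delta)=\delta$ for all $\delta\geq3$, while $\kappa_p(1)=2$ and $\kappa_p(2)=3$.

(ii). For every $p$, including $p=2$,
$$\delta\leq\kappa_p(\delta)\leq\delta+\Bigl\lceil\frac{\delta+1}{p-1}\Bigr\rceil .$$

(iii). If $p\geq7$, then $\kappa_p(\delta)\leq\delta+400$. Also $\kappa_5(\delta)\leq\delta+O(\sqrt\delta)$.

Under each of these upper bounds the $\delta$-nodal curves occur with multiplicity one, and the other members of the subsystem are reduced of cogenus $<\delta$.
\end{main}

Thus the universality theorem holds over every algebraically closed field, with the same polynomials, and its optimal ampleness hypothesis is determined for all $\delta$ when $p\geq17$. We expect that $\kappa_p(\delta)=\delta$ for large $\delta$ also when $p\leq 13$, but we have not proved this. For $p=2,3$ we only have (ii).

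The difficulty is that a singular point such as $y^2=w^p$ can move inseparably in a family. Each such point loses one condition in the tangent space argument of [KST]. We recover the condition in one of two ways. If the singularities have few moduli, we fix the moduli. If they have many, we use them to degenerate a curvilinear scheme to one containing a fat point, which imposes more conditions than the very ampleness alone suggests.

In section \ref{integral} we prove that G\"ottsche's integral is universal over any field, and that it counts nodal curves once the worse curves have large codimension. Section \ref{finite} bounds the number of conditions imposed by a finite scheme, and section \ref{tangent} finds finite schemes on which the tangent vectors of a family of singular curves vanish. Section \ref{codim} combines the two to estimate the codimension. In section \ref{proof} we identify the polynomials and prove the lower bounds.

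\subsection{A Table of Our Notations}

$\bullet$ $\m$, $V(I)$, $\len Y$--the maximal ideal of the point under discussion, the scheme of an ideal $I$, and the length of a finite scheme $Y$.

$\bullet$ $\delta_x$--the delta invariant of a curve at $x$. It is $\sum\binom{r_i}2$, summed over the multiplicities at $x$ and its infinitely near points, and it is infinite on a multiple component. The cogenus is $\sum_x\delta_x$.

$\bullet$ bad curve--a member of $|L|$ of cogenus $\geq\delta$ which is not $\delta$-nodal. Non-reduced curves are bad. The bad curves form a constructible set, as one sees by spreading out resolutions of singularities.

$\bullet$ $\delta$-regular--$L$ is $\delta$-very ample and the bad curves have codimension $>\delta$ in $|L|$.

$\bullet$ $\Omega$, $W$--an algebraically closed field of infinite transcendence degree over $\Bbbk$, and $W=H^0(L)\otimes\Omega$.

$\bullet$ $h(Y)$--the rank of $W\to H^0(L|_Y)$, for a finite $Y\subset M_\Omega$.

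$\bullet$ $b(r)=\binom{\lfloor r/2\rfloor+1}2+\binom{\lceil r/2\rceil+1}2=\lfloor (r+1)^2/4\rfloor=\binom{r+1}2-\lfloor r^2/4\rfloor$.

\section{G\"ottsche's Integral in Arbitrary Characteristic}\label{integral}

To $n$ distinct points $x_1,\dots,x_n$ attach the schemes $Y_I=\coprod_{i\in I}V(\m_{x_i}^2)$, for $\emptyset\neq I\subset[n]=\{1,\dots,n\}$. Let $X_n$ be the closure of the set of these data in $M^n\times\prod_I M^{[3|I|]}$. Let ${\bf E}_I$ be the vector bundle on $X_n$ with fiber $H^0(L|_{Y_I})$. Following [Got], we consider $\int_{X_\delta}c_{2\delta}({\bf E}_{[\delta]})$.

\begin{lemm}\label{semi}
On a smooth surface over a discrete valuation ring $R$, take sections which are distinct in the generic fiber. Let $Y_0$ be the flat limit of the union of their double points. If a reduced curve in the closed fiber contains $Y_0$, then at most $\delta_x$ of the sections pass through any point $x$.
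\end{lemm}

\pf We may assume $R$ complete, with algebraically closed residue field and uniformizer $t$. By flatness, the equation of the curve at $x$ lifts to $f\in R[[u,v]]$ which is singular along the sections through $x$. Let $\bar A$ be the normalization of the reduced ring $A=R[[u,v]]/(f)$. The ring $\bar A/t$ has no embedded points and agrees generically with $A/t$. So it lies in the normalization of $A/t$, and $\bar A/A$ is generated over $R$ by $\delta_x$ elements. Each of the sections is a non-normal prime of height one, and contributes to the rank of $\bar A/A$. $\Box$

\begin{prop}\label{enum}
If $L$ is $\delta$-regular, a general $\delta$-dimensional subsystem $P$ contains exactly $\frac1{\delta!}\int_{X_\delta}c_{2\delta}({\bf E}_{[\delta]})$ $\delta$-nodal curves, each with multiplicity one.
\end{prop}

\pf Consider the tautological section of ${\bf E}_{[\delta]}\boxtimes\cO(1)$ on $X_\delta\times|L|$. Since $P$ has no bad member, lemma \ref{semi} shows that its zeros over $P$ are exactly the $\delta$-nodal curves with an ordering of their nodes.

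A tangent vector $(\dot x_i,\dot s)$ to the zero scheme at such a point satisfies $\dot s(x_i)=0$. The $\dot x_i$ are determined by $\dot s$, because the Hessian of a node is invertible in every characteristic. The $\delta$ conditions on $\dot s$ are independent. Hence the zero scheme is smooth of codimension $3\delta$ there, and unramified over $|L|$. A general $P$ meets it transversally. The number of zeros over $P$ is therefore $\int c_{3\delta}({\bf E}_{[\delta]}\boxtimes\cO(1))=\int c_{2\delta}({\bf E}_{[\delta]})$. $\Box$

\medskip
The next proof uses the cancellation over partitions due to J. Li [Li] and applied to curve counting by Rennemo [Re]. We carry it out with the localized Chern character of [F, 18.1]. This is a bivariant class attached to a complex of vector bundles exact off a closed set, and it refines the Chern character of the complex.

\begin{prop}\label{univ}
For fixed $\Bbbk$, the number $\int_{X_n}c_{2n}({\bf E}_{[n]})$ is a polynomial, independent of $(M,L)$, in the four Chern numbers of (\ref{count}).
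\end{prop}

\pf Put $A_n(z)=\sum_j z^j\int_{X_n}{\rm ch}(\wedge^j{\bf E}_{[n]})$. By the splitting principle, the integral in question is the coefficient of $(z+1)^n$ in $A_n$. So it suffices to treat $A_n$.

For a partition $\lambda$ of $[n]$ put ${\bf E}_\lambda=\bigoplus_{I\in\lambda}{\bf E}_I$. The map $X_n\to\prod_{I\in\lambda}X_{|I|}$ is birational, so $\sum_j z^j\int{\rm ch}(\wedge^j{\bf E}_\lambda)=\prod_{I\in\lambda}A_{|I|}$. For a set $S$ of two-block partitions let $\lambda(S)$ be their common refinement, with $\lambda(\emptyset)=\{[n]\}$. The restriction maps make $S\mapsto\wedge^j{\bf E}_{\lambda(S)}$ a commutative cube. Let $\mathcal K_j$ be its total complex.

If the $x_i$ are not all equal, some two-block partition has blocks with disjoint supports, and all the arrows of the cube in that direction are isomorphisms. Thus $\mathcal K_j$ is exact off the locus $\Delta$ where $x_1=\dots=x_n$. Moreover $\sum z^j\int{\rm ch}(\mathcal K_j)$ is $A_n$ plus a fixed polynomial in $A_1,\dots,A_{n-1}$. By induction it suffices to show that $\int{\rm ch}(\mathcal K_j)$ is a universal linear combination of the Chern numbers.

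Let $\mathcal M\to B$ be a smooth quasi-projective family of surfaces over a smooth variety, with a section and a line bundle. Form $X_n$ relative to $B$, with $x_1$ on the section. Then $\Delta$ is proper over $B$. Let $\theta\in A^2(B)_{\bf Q}$ be the codimension two part of the push-forward of ${\rm ch}^{X_n}_\Delta(\mathcal K_j)\cap[X_n]$.

Locally on $B$ there are \'etale coordinates along the section. They make a neighborhood of $\Delta$ in $X_n$ \'etale over the product of $B$ with the same construction for $({\bf A}^2,0)$. So near $\Delta$ the scheme $X_n$ is flat over $B$ and commutes with base change to smooth varieties. Hence $\theta$ commutes with such pull-backs.

For $M\times M\to M$ with the diagonal section, $\deg\theta=\int{\rm ch}(\mathcal K_j)$. The deformation to the normal cone of the diagonal is a family over $M\times{\bf A}^1$. It shows that $\theta$ equals the class for the tangent bundle $T_M\to M$, with its zero section and with $L$ pulled back from the base.

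Finally pull back to a torsor under a vector bundle on $M$ whose total space is affine. This does not change the Chow groups. There $T_M$ and $L$ are induced from the product of a Grassmannian and a projective space. On that product $\theta$ is a polynomial in the Chern classes, independent of the dimension once the dimension is large. $\Box$

\section{The Conditions Imposed by a Finite Scheme}\label{finite}

From now on $L$ is $(N-1)$-very ample. The {\it rank} of a linear functional $\xi$ on $\cO_Y$ is the rank of the form $(f,g)\mapsto\xi(fg)$. The kernel of this form is an ideal killed by $\xi$, and its colength is the rank. Let $d_\ell(Y)$ be the dimension of the closed cone of functionals of rank $\leq\ell$. Such cones are familiar from the theory of cactus varieties and regular maps [BJ], [BJJM].

\begin{lemm}\label{rank}
(a). $h(Y)\geq d_\ell(Y)$ for $\ell\leq N$.

(b). $d_\ell(Y)$ increases with $\ell$ and $Y$, and is upper semicontinuous in flat families. We have $d_\ell(Y)\geq\min(\ell,\len Y)$ and $d_{\ell+\ell'}(Y\amalg Y')\geq d_\ell(Y)+d_{\ell'}(Y')$.

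(c). Suppose $I_1I_2\subset I_Y$, and the colengths of $I_1$ and $I_2$ have sum $\leq\ell$. Then $d_\ell(Y)=\len Y$. If also $I_2\subsetneq I_1$, then $d_{\ell-1}(Y)\geq\len Y-1$.

(d). $d_\ell(V(\m^\ell))\geq2\ell-1$.
\end{lemm}

\pf Trivialize $L$ on $Y$. The functionals killing $W$ form a linear space of codimension $h(Y)$. By very ampleness it contains no nonzero functional of rank $\leq N$. This gives (a). Part (b) is immediate from the definition.

In (c), $I_1$ and $I_2$ are orthogonal for every $\xi$, so the rank is at most $\ell$. If $I_2\subsetneq I_1$, then $\xi$ induces a form on $I_1/I_2$. Its determinant vanishes on a cone of codimension $\leq 1$. There the orthogonal of $I_1$ is larger than $I_2$, so the rank is at most $\ell-1$.

For (d), the curvilinear subschemes of length $\ell$ at a point form a family of dimension $\ell-1$, and each is determined by a general functional on it. $\Box$

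\begin{defin}
The scheme $Y$ has {\rm gain} $\gamma$ on $[\alpha,\beta]$ if $d_\ell(Y)\geq\ell+\gamma$ for all $\alpha\leq\ell\leq\beta$.
\end{defin}

Gains and intervals add under disjoint unions. Every $Y$ has gain $0$ on $[0,\len Y]$.

\subsection{The Schemes Constructed by Blowing Up}

Let $\pi$ be the blowing up of a point $x$, with exceptional curve $E$.

\begin{lemm}\label{blow}
Let $\tilde Y$ be a scheme of length $\nu$ supported on $E$, with ideal $\cJ$, such that $\len(\tilde Y\cap E)\leq r$. For $j\geq r$ we have $R^1\pi_*\cJ(-jE)=0$, the ideal $I_j=\pi_*\cJ(-jE)$ has colength $\binom{j+1}2+\nu$, and every functional on $V(I_j)$ has rank $\leq b(j)+\nu$.
\end{lemm}

\pf The sheaf $\cJ|_E$ is the sum of a torsion sheaf and a line bundle of degree $\geq-r$. So $R^1\pi_*\cJ(-(j+1)E)\to R^1\pi_*\cJ(-jE)$ is onto for $j\geq r$, and Serre vanishing gives the first claim. Then $\m^j/I_j\cong\cO_{\tilde Y}$. For the rank, apply lemma \ref{rank}(c) to $\m^{\lfloor j/2\rfloor}\cdot\pi_*\cJ(-\lceil j/2\rceil E)\subset I_j$. $\Box$

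\begin{lemm}\label{cluster}
Let $x_1=x,x_2,\dots,x_j$ be infinitely near points of a curve $C$, each listed after all its predecessors. Let the weight $r_i$ be the multiplicity of the strict transform at $x_i$, except that $r_j\geq1$ may be smaller. Put $b=\sum b(r_i)$. Then $C$ contains a scheme $Y$, determined by the weighted points, with
$$d_b(Y)=\len Y=\sum\tbinom{r_i+1}2 .$$
If $r_1$ is odd, then $d_{b-1}(Y)\geq\len Y-1$.
\end{lemm}

\pf By induction $x_2,\dots,x_j$ define a scheme $\tilde Y$ in the strict transform of $C$, so $\len(\tilde Y\cap E)\leq r_1$. Put $I_Y=\pi_*I_{\tilde Y}(-r_1E)$ and use lemma \ref{blow} for the length.

The same recursion with weights $\lfloor r_i/2\rfloor$ and $\lceil r_i/2\rceil$ defines ideals $I_1\supset I_2$ with $I_1I_2\subset I_Y$. Their colengths are at most $\sum\binom{\lfloor r_i/2\rfloor+1}2$ and $\sum\binom{\lceil r_i/2\rceil+1}2$. Apply lemma \ref{rank}(c). If $r_1$ is odd and $I_1=I_2$, the sum of the colengths is already $\leq b-1$. $\Box$

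\medskip
In our degenerations we cannot prevent other singular points from running into the fat point. The next proposition shows that the gain survives this.

\begin{prop}\label{fat}
Let $Y\supset V(\m^{r_0})$ be supported at one point and have length $\lambda$. Let $r_0\geq2$ and $\ell\geq b(r_0)$. Then

(a). $d_\ell(Y)\geq\min\bigl(\ell+\lfloor r_0^2/4\rfloor,\ \lambda-\binom{r_0}2\bigr)$.

(b). If $r_0=2\rho$, then $d_\ell(Y)\geq\min\bigl(\ell+\rho^2-\rho,\ \lambda-\binom{\rho+1}2\bigr)$.
\end{prop}

\pf Let $r\geq r_0$ be the order of $I=I_Y$. Write the inverse image of $I$ as $\cJ(-rE)$. Lemma \ref{blow} applies to $\cJ$, and we use its notation.

Suppose $\ell\leq b(r)+\nu$. If $\ell\geq b(r)$, apply lemma \ref{blow} to a subscheme of $\tilde Y$ of length $\ell-b(r)$. If $b(r')\leq\ell<b(r'+1)$ with $r_0\leq r'<r$, apply it with $r'$ to $\ell-b(r')\leq r'$ points of $E$. In both cases we get a subscheme of $Y$ showing that $d_\ell(Y)\geq\ell+\lfloor r_0^2/4\rfloor$.

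For larger $\ell$ put $Y_j=V(I+I_j)$, $Q_j=(I+I_j)/(I+I_{j+1})$ and $G_j=\dim Q_j$, for $j\geq r$. By lemma \ref{blow}, $I_j/I_{j+1}=H^0(\cJ|_E(j))$ has dimension $j+1$. The image of $I$ generates the sheaf $\cJ|_E(r)$, so this image has dimension at least two. Hence $G_r\leq r-1$.

Multiplication by a nonzero linear form maps $H^0(\cJ|_E(j))$ to $H^0(\cJ|_E(j+1))$. The cokernel is a fiber of $\cJ|_E(j+1)$, and is spanned by elements of $\m^{j+1-r}I$. So every nonzero linear form maps $Q_j$ onto $Q_{j+1}$. A pencil of square matrices has a singular member, so $G_j>G_{j+1}$ whenever $G_{j+1}>0$.

Let $j=r+t$ be maximal with $b(j)+\nu\leq\ell$, and put $g=G_j$. Then $d_\ell(Y)\geq\len Y_j\geq\lambda-\binom{g+1}2$. This proves (a) if $g<r_0$, and (b) if $g\leq\rho$.

If $g>0$, then $r-t-1\geq g$ and $\len Y_j\geq\binom{r+1}2+\nu+tg+\binom{t+1}2$. Also $\ell\leq j^2/4+j+\nu$. With $\sigma=r-t-1$ we obtain
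$$\len Y_j-\ell\geq(\sigma^2-1)/4+t(g-1).$$
If $g\geq r_0$, the right side is at least $(r_0^2-1)/4$. If $r_0=2\rho$ and $g>\rho$, it is at least $(\sigma^2-1)/4+\rho(2\rho-1-\sigma)\geq\rho^2-\rho-1/4$. The left side is an integer, so (a) and (b) follow. $\Box$

\subsection{The Limits of Finite Schemes}\label{limits}

Let $F\subset\Omega$ be an algebraically closed field containing $\Bbbk$. A {\it place over $F$} is a place $\Omega\to F\cup\{\infty\}$ which is the identity on $F$. It assigns to a finite $Y\subset M_\Omega$ a flat limit $\bar Y$. Limits preserve inclusions, and
$$h(Y)\geq h(\bar Y),\qquad d_\ell(\bar Y)\geq d_\ell(Y).$$
A place can send the generic point of an $F$-variety to any $F$-point of a compactification. It can do so for several algebraically independent generic points at once. We produce fat points by the following observation.

\medskip
$(*)$ If a finite $B\subset{\bf A}^2$ lies on no curve of degree $<r$, then the limit of the homothetic schemes $tB$, as $t\to0$, contains $V(\m^r)$.
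\medskip

Indeed, the ideal of the limit is spanned by the top degree forms of the elements of $I_B$. We transfer $(*)$ to $M$ by \'etale coordinates.

\section{The Tangent Vectors of a Family of Singular Curves}\label{tangent}

Let $s\in W$ be the generic point of the cone over a component of the bad locus. The codimension of that component is $c=\dim W-{\rm trdeg}_\Bbbk\Bbbk(s)$.

Let $F\subset\Omega$ be algebraically closed, of finite transcendence degree $m$ over $\Bbbk$. We call $m$ the {\it cost} of $F$. Let $K$ be the separable closure of $F(s)$. The $F$-derivations $D$ of $K$ act on the coordinates of $s$. The vectors $Ds$ form a space $T$ of dimension ${\rm trdeg}_FK\geq\dim W-c-m$.

\begin{defin}
A finite scheme $Y\subset M_\Omega$ is {\rm forced} over $F$ if every $Ds$ vanishes on $Y$.
\end{defin}

In that case $c\geq h(Y)-m$. Therefore, if a forced scheme or one of its limits has gain $\gamma$ on $[\alpha,\beta]$ with $\alpha\leq N$, then
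\begin{equation}\label{basic}
c\geq\min(N,\beta)+\gamma-m .
\end{equation}
A scheme which is defined over $F$, and on which $s$ vanishes, is forced. All our criteria for being forced remain valid when $F$ is enlarged, so they can be combined at distinct points by adding the costs.

If the curve of $s$ is reduced, we consider all its singular points. Otherwise we consider just one point, on a multiple component. Put $e_x=1$ for a node, and $e_x=\delta_x+1$ for the other points. Since $s$ is bad,
$$\sum\delta_x\geq\delta,\qquad\sum e_x\geq\delta+1 .$$

Write $f$ for the local equation of $s$, using coordinates $u,v$ and a trivialization of $L$ defined over $\Bbbk$. Let $p$ be odd and let $x$ be a double point. Choose the coordinates with $f_{vv}(x)\neq0$, and put $w=u-u(x)$. The polar curve $\Gamma=\{f_v=0\}$ is smooth at $x$, with equation
$$y=v-v(x)-\sum_{j\geq1}a_jw^j=0 .$$
Then $f=\epsilon y^2+\phi(w)$, where $\epsilon$ is a unit and $\phi=f|_\Gamma$. If $\phi$ has order $n+1\leq\infty$, the point has type $A_n$, and $\delta_x=\lfloor(n+1)/2\rfloor$.

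\begin{defin}
A singular point is {\rm tame} if it is a node, or if $p$ is odd and it has type $A_n$ with $n=\infty$ or $p\nmid n+1$. The other double points are {\rm wild}. Points of multiplicity $\geq3$ are {\rm higher}.
\end{defin}

\begin{lemm}\label{double}
(a). At a tame point, a scheme of any finite length $\ell\leq e_x$ is forced over every $F$.

(b). Let $p$ be odd and let $x$ be wild of type $A_n$. If $u(x)\in F$, then $J_x=V(y,w^{n+1})$ is forced.

(c). If moreover $2z\leq n+1$ and the jet $Z_x=V(y,w^z)$ is defined over $F$, then $Y_x=V(y^2,yw^z,w^{n+1})$ is forced. It has length $n+1+z$, and gain $z$ on $[2z,n+1]$.
\end{lemm}

\pf At a node the scheme $f_u=f_v=0$ is reduced, so $x$ is $K$-rational. Then $0=D(f(x))=(Df)(x)$.

For $p$ odd, $\Gamma$ is defined over $K$ and is \'etale over the $u$-line. Extend $D$ to $\Gamma$ by $Du=0$. As $f_v|_\Gamma=0$, we have $(Df)|_\Gamma=D\phi$. This vanishes if $n=\infty$.

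At a point of $\Gamma$ which is inseparable over $K$, every function defined over $K$ has order divisible by $p$. So if $p\nmid n+1$, the point $x$ is $K$-rational and $D\phi\in(w^n)$. Since $n\geq e_x$, this proves (a).

If $u(x)\in F$, then $x$ is $K$-rational and $Dw=0$. So $D\phi\in(w^{n+1})$, which is (b). In (c) the scheme of $(y,w^z)^2$ is forced as well, and its union with $J_x$ is $Y_x$. For the gain, apply lemma \ref{rank}(c) to $(y^2,yw^z,w^\ell)=(y,w^z)(y,w^{\ell-z})$, with $2z\leq\ell\leq n+1$. $\Box$

\begin{lemm}\label{higher}
Let $x$ be a higher point and let $3\leq\ell\leq e_x$. Then $s$ vanishes on a scheme $Y$ at $x$, defined over a field of some cost $m$, such that $d_\ell(Y)\geq\ell+m$.
\end{lemm}

\pf We build up the weighted points of lemma \ref{cluster} in stages, starting from weight $3$ at $x$. At each stage we raise the last weight by one if the multiplicity allows it. Otherwise we add a new multiple point with weight $2$.

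With $j$ points the cost is at most $j+1$. Put $e=\len Y-j-1$. Then
$$e-b=\sum(\lfloor r_i^2/4\rfloor-1)-1\geq0 ,$$
with equality only for the weights $(3,2,\dots,2)$. The number $e$ eventually reaches $\ell$, because $e=\sum\binom{r_i}2+\sum(r_i-1)-1$. Take the first stage with $e\geq\ell$. If $b\leq\ell$, we are done by lemma \ref{cluster}.

Suppose $b>\ell$. If this is the initial stage, then $\ell=3$ and $b=4$. Otherwise let $b',e'$ belong to the previous stage, so that $b-e'\geq2$. Raising a weight $r\geq4$ increases $b$ by $\lfloor r/2\rfloor+1$, while $e'-b'\geq\lfloor r^2/4\rfloor-2\geq\lfloor r/2\rfloor$. So this move is excluded. The other moves increase $b$ by $2$. Hence $e'=b'=\ell-1$, and the previous weights are $(3,2,\dots,2)$.

In all cases $b=\ell+1$. If the weight at $x$ is still $3$, use the last assertion of lemma \ref{cluster}. Otherwise $Y=V(\m^4)$ and $\ell=5$, and lemma \ref{rank}(d) gives $d_5(Y)\geq7$. $\Box$

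\medskip
Call a finite $\ell_x$ {\it admissible} if $0\leq\ell_x\leq e_x$ at a tame point, and if $\ell_x=0$ or $3\leq\ell_x\leq e_x$ at a higher point. An admissible $\ell_x$ gives a forced scheme whose gain at $\ell_x$ equals its cost. Higher points have $e_x\geq4$. So the sums of admissible numbers, over a set of tame and higher points, include $0$, the total $\sum e_x$ if it is finite, and every integer in between except possibly $1$, $2$ and $5$.

\section{The Codimension of the Bad Curves}\label{codim}

\subsection{A Bound Valid for Every Prime}

\begin{prop}\label{all}
If $N\geq\delta+1+\lceil(\delta+1)/(p-1)\rceil$, then $L$ is $\delta$-regular.
\end{prop}

\pf Let $p$ be odd. Put $e'_x=n\geq e_x$ at a wild point of type $A_n$, and $e'_x=e_x$ elsewhere. Write $\delta+1=\sum\nu_x$ over some of the points, with $1\leq\nu_x\leq e'_x$ and with equality on the right for all but the last.

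At each point we find a forced scheme with $d_\ell-m\geq\nu_x$, where $\ell=\nu_x$ or $\ell=\nu_x+1$. An admissible $\nu_x$ needs only $\ell=\nu_x$. At a wild point use $J_x$, with $\ell=\nu_x+1$. At a higher point use $V(\m^2)$ with $\ell=2$ if $\nu_x=1$, and lemma \ref{higher} with $\ell=3$ if $\nu_x=2$.

Apart from the last one, the points which need $\ell=\nu_x+1$ are wild and have $\nu_x\geq p-1$. So the sum of the numbers $\ell$ is at most $N$, and $c\geq\delta+1$.

For $p=2$, write $\delta+1=\sum\nu_x$ with $\nu_x\leq e_x$. It suffices to have $\ell\leq2\nu_x$, and only the wild points need a new argument. For $\nu_x=1$ use $V(\m^2)$. For $\nu_x=2$, the quadratic part of $f$ is a square, so $s$ vanishes on $V((u-u(x))^2,(v-v(x))^2)$. This scheme has length $4$ and cost at most $2$. For $\nu_x\geq3$, use lemma \ref{cluster} with $j=\nu_x-1$ double points. It gives $d_{2j}-m\geq2j-1\geq\nu_x$. $\Box$

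\subsection{The Optimal Bound for $\delta\geq5$}

\begin{lemm}\label{pole}
Let $x$ be wild and defined over $F$, with $p$ odd. If a place over $F$ is finite at $a_1$ and infinite at some $a_j$ with $2\leq j\leq n$, then $\bar J_x\supset V(\m^2)$.
\end{lemm}

\pf Otherwise $\bar J_x$ is curvilinear. As $a_1$ is finite, its tangent is not $w=0$. So $1,w,\dots,w^n$ is a basis of $\cO_{\bar J_x}$, hence of the flat model of $\cO_{J_x}$ over the valuation ring. The $a_j$ are coordinates of $v$ in this basis, so they are finite. $\Box$

\begin{prop}\label{large}
If $p\geq17$ and $\delta\geq5$, every $\delta$-very ample $L$ is $\delta$-regular.
\end{prop}

\pf Take $N=\delta+1\geq6$. If there is no wild point, $N$ is a sum of admissible numbers and $c\geq N$. So assume that there is one. All wild points have $n\geq16$.

\medskip\noindent{\bf Step I}: The choice of the points. Define $t_0$ and $z$ by the table
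$$\begin{array}{c|cccc}
N&6,\dots,15&16,\dots,29&30,\dots,35&\geq36\\ \hline
t_0&1&2&3&\lfloor N/12\rfloor\\
z&3&4&5&6
\end{array}$$
Then $2zt_0\leq N\leq17t_0$. If $z\leq5$, we also have $t_0=z-2$ and $N\leq15t_0$.

If there are more than $t_0$ wild points, choose $t=t_0$ of them, and put $\ell_x=0$ at the tame and higher points. Otherwise take all the wild points, and let $t$ be their number. In both cases call the chosen points $x_1,\dots,x_t$, of types $A_{n_i}$.

In the second case we choose admissible numbers at the other points so that
\begin{equation}\label{window}
2zt\leq N-\sum\ell_x\leq\sum(n_i-3).
\end{equation}
This is possible for the following reasons. The upper bound for $\sum\ell_x$ is nonnegative. The lower bound does not exceed the sum of the available $e_x$, since $n_i-3\geq e_{x_i}$. Finally the range contains three consecutive integers, unless $z=6$ and $t=1$, in which case it contains $N-12\geq24$.

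Let $F_0$ be a field of definition for the schemes at the higher points, with cost equal to at most their total gain. Let $F_1$ be the algebraic closure of the field obtained by adjoining the points $x_i$ and their slopes $a_1$. This costs at most $3t$ more. Now adjoin the coefficients $a_2,\dots,a_{z-1}$ of $x_1$, then those of $x_2$, and so on. Let $\mu_i\leq z-2$ be the increase in transcendence degree at $x_i$.

\medskip\noindent{\bf Step II}: The case $\sum\mu_i\leq(z-3)t$. Adjoining all the jets $Z_{x_i}$ to $F_0$ costs at most $zt$. By lemma \ref{double}(c), the union of the $Y_{x_i}$ is then forced and has gain $zt$ on $[2zt,\sum(n_i+1)]$. This interval contains $N-\sum\ell_x$, by the table or by (\ref{window}). So (\ref{basic}) gives $c\geq N$.

\medskip\noindent{\bf Step III}: The case $\sum\mu_i>(z-3)t$. Here we adjoin only the numbers $u(x_i)$ to $F_0$, at cost at most $t$, and use the forced schemes $J_{x_i}$. Put $\gamma_i=0$ if $\mu_i=0$, $\gamma_i=1$ if $1\leq\mu_i\leq3$, and $\gamma_i=2$ if $\mu_i=4$.

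If $z\leq5$, every $\gamma_i$ is $1$. Indeed, if some $\mu_i$ vanished, then $\sum\mu_i\leq(z-2)(t-1)\leq(z-3)t$. If $z=6$, then $\sum(\mu_i-3)>0$, so $\mu_i=4$ occurs more often than $\mu_i=0$. Hence $\sum\gamma_i\geq t+1$ in this case.

We choose a place over $F_1$ such that $\bar J_{x_i}\supset V(\m^{\gamma_i+1})$ for every $i$. If $\gamma_i=1$, send to infinity one coefficient of $x_i$ which is transcendental over the earlier data, and use lemma \ref{pole}. If $\gamma_i=2$, then $Z_{x_i}$ is generic among the curvilinear schemes of length $6$ with its support and tangent. One of these is $V(y_1-w^2-w^5,w^6)$, where $y_1=v-v(x_i)-a_1w$. It lies on no conic, so by $(*)$ we can make $\bar Z_{x_i}=V(\m^3)$. The quantities being specialized are algebraically independent over $F_1$, so one place does all this.

The points $x_i$ and the schemes at the higher points do not move. Some of the tame schemes may move to $x_i$; let $\lambda_i$ be their total length. By proposition \ref{fat}(a), the part of the limit at $x_i$ has gain $\gamma_i$ on
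$$[0,\ n_i+1+\lambda_i],\qquad[2,\ n_i-1+\lambda_i],\qquad[4,\ n_i-4+\lambda_i]$$
for $\gamma_i=0,1,2$ respectively. The union of the remaining schemes keeps its gain by semicontinuity.

The whole limit therefore has a gain $\gamma\geq m$ on an interval $[\alpha,\beta]$, with $\alpha\leq4t+\sum\ell_x\leq N$ and
$$\beta+\gamma-m\geq\sum(n_i-3)+\sum\ell_x .$$
If (\ref{window}) holds, then (\ref{basic}) gives $c\geq N$.

It remains to treat the case of more than $t_0$ wild points. If $z\leq5$, then $\beta\geq15t\geq N$. If $z=6$, the gain exceeds the cost by at least one. So we may also include $J_x$ for a further wild point $x$, at cost one, treating it in the limit like a tame scheme. Then $\gamma\geq m$ still holds, and $\beta+\gamma-m\geq13t+16\geq N$. $\Box$

\subsection{The Optimal Bound for $\delta=3,4$}

\begin{prop}\label{small}
If $p\geq17$ and $\delta\in\{3,4\}$, every $\delta$-very ample $L$ is $\delta$-regular.
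\end{prop}

\pf Take $N=\delta+1$. Suppose first that there is no wild point. Then $N$ is a sum of admissible numbers, unless $N=5$ and there are at least two points, all of them triple points with $\delta_x=3$. In this case it suffices to force the reduced point $x$ at one of them, at no cost.

Choose coordinates with $f_{vvv}(x)\neq0$. If $x$ is not $K$-rational, then $f$ and $f_v$ vanish to order $\geq p$ on the smooth curve $f_{vv}=0$. Then $f\in(f_{vv}^3,w^p)$ and $\delta_x\geq6$, which is false. So $x$ is $K$-rational, and $(Df)(x)=D(f(x))=0$.

Now let $x$ be wild, and suppose $c<N$. Let $F$ be the algebraic closure of $\Bbbk(x)$. We regard sections as power series at $x$.

\medskip\noindent{\bf Step I}: Each $a_j$ with $2\leq j\leq n$ is integral over $F[a_1]$. Otherwise lemma \ref{pole} and proposition \ref{fat}(a) give $h(J_x)\geq N+1$. Since $J_x$ is forced at cost one, this would give $c\geq N$.

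\medskip\noindent{\bf Step II}: We show that $N=4$ and $h(V(\m^4))=7$. The scheme $Y=V(y^2,yw,w^N)$ is forced over $F$, and $h(Y)=N+1$. As $T$ has codimension at most $c+2\leq N+1$, it is the whole space of sections over $K$ vanishing on $Y$.

The scheme $V(y^2,yw^2,w^N)$ imposes independent conditions by lemma \ref{rank}(c). So some element of $T$ has a nonzero coefficient of $yw$. Now
$$Df\equiv-2\epsilon y\sum(Da_j)w^j\pmod{(y^2,w^{n+1})} .$$
Hence $D_0a_1\neq0$ for some derivation $D_0$. So $a_1$ is transcendental over $F$ and is not a $p$-th power in $K$. By Step I, the $a_j$ with $j\leq n$ are then separable over $F(a_1)$.

Let $U=T\cap\m^3$. If $Df\in U$, then $Da_1=0$, so $Da_j=0$ for $j\leq n$, and $Df\in(y^2,w^{n+1})$. Therefore $D_0Df\in(y,w^{n+1})\cap\m^3$. This shows that $D_0U\subset U$.

For $d<N$, the degree $d$ parts of the elements of $U\cap\m^d$ are all divisible by $v-v(x)-a_1w$, and they form a space stable under $D_0$. But $D_0$ lowers the exact power of this linear form by one, since $d<p$. So these parts vanish, and $U\subset\m^N$.

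The space $U$ has codimension at most $N+3$. By lemma \ref{rank}(d), $2N-1\leq h(V(\m^N))\leq N+3$. This proves the claim.

\medskip\noindent{\bf Step III}: The contradiction. We have $h(V(\m^3))=6$ by lemma \ref{rank}(c). So the cubic parts of the sections in $\m^3$ are the multiples of one form $\Phi$ over $F$. Take general coordinates and translate $v$ so that $v(x)=0$. Then $\Phi(1,a)$ has degree three in $a$. Modulo $\m^4$, the sections with quadratic part $(v-aw)^2$ are
$$(v-aw)^2+C_a(w,v)+\tau\Phi(w,v),$$
where $\tau$ is arbitrary and the cubic form $C_a$ depends polynomially on $a$ over $F$.

Up to a scalar $f$ has this shape, with $a=a_1$. Since $n\geq3$, its cubic part vanishes at $(1,a)$. This determines $\tau$, and the equation of the polar curve gives
$$-2a_2=(\partial_vC_a)(1,a)-C_a(1,a)\,\frac{(\partial_v\Phi)(1,a)}{\Phi(1,a)} .$$

Let $a_0$ be a root of $\Phi(1,a)$. The scheme of $(v-a_0w,w^2)^2$ imposes independent conditions. So some section is congruent to $w^3$ modulo this ideal, and therefore $C_{a_0}(1,a_0)\neq0$. Thus $a_2$, as a rational function of $a_1$, has a pole at $a_0$. This contradicts Step I. $\Box$

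\subsection{The Collision of Wild Points for $p\geq5$}

For smaller primes the jets at a wild point are too short for the preceding argument. We instead bring many wild points together. Put $z=2$ if $p=5$, and $z=3$ if $p\geq7$. The next lemma uses the Horace method of Hirschowitz [Hi].

\begin{lemm}\label{horace}
If $a\geq\frac{2\rho^2}{3z}+2\rho$, no nonzero polynomial of degree $<2\rho$ vanishes on $a$ general translates of $B=V((v,u^z)^2)\subset{\bf A}^2$.
\end{lemm}

\pf Put $k_{-1}=0$, $k_0=\rho$, and $k_i=\lceil(2\rho-iz)/3\rceil$ for $1\leq i<2\rho/z$. Then $2k_i+k_{i-1}\geq2\rho-iz$ and $\sum k_i\leq a$.

Suppose that a nonzero polynomial of degree $<2\rho-iz$ vanishes on $k_{i-1}$ translates of $V(v,u^z)$ supported on the line $u=0$, and on the unused general translates of $B$. By semicontinuity such a polynomial still exists when $k_i$ of the latter are moved to new points of the line.

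Its restriction to the line has $2k_i+k_{i-1}$ zeros, so it is divisible by $u$. The same count applies $z$ times in succession. The quotient by $u^z$ satisfies the hypothesis for $i+1$. At the last step the degree is less than $z$, a contradiction. $\Box$

\begin{prop}\label{collide}
The bundle $L$ is $\delta$-regular if $p\geq7$ and $N\geq\delta+401$, or if $p=5$ and $N-11\sqrt N\geq\delta+14$.
\end{prop}

\pf We may assume that all $e_x$ are finite and that the sum $\ell_0$ of the $e_x$ over the higher points is at most $\delta$. Otherwise admissible numbers already give $c>\delta$. Use $\ell_x=e_x$ at all the higher points, and let $F_0$ be the resulting field.

The jets $Z_x$ of length $z$ vary in an irreducible variety of dimension $z+1$. List first a maximal set of wild points whose jets are independent generic points over $F_0$, and then the other wild points. Go through the list, enlarging the field as follows.

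(1). For a point of the maximal set, adjoin $Z_x$ at cost $z+1$ and use $Y_x$.

(2). For a later point which is not rational over the current field, adjoin $Z_x$ and use $Y_x$. By maximality this costs at most $z$.

(3). For a point which is rational over the current field, use $J_x$ at no cost.

Let $a$ and $a'$ count the points of kinds (1) and (2) so far. Let $\rho\geq0$ be the largest integer allowed by lemma \ref{horace} for $a$, and put
$$\alpha=\ell_0+\rho^2+\rho+2za' .$$
Stop just before $\alpha$ would exceed $N$. If we reach the end of the list, include also the tame points, with $\ell_x=e_x$.

Fix $o\in M(\Bbbk)$ distinct from the higher points. For each point $x$ of kind (2), choose a function over $\Bbbk$, regular at $o$ and $x$, whose value at $x$ is transcendental over the earlier data. These values and the jets of kind (1) are algebraically independent over $F_0$. By lemma \ref{horace} and $(*)$, there is a place over $F_0$ such that the points of kind (1) tend to $o$, the limit of their schemes contains $V(\m_o^{2\rho})$, and no point of kind (2) tends to $o$.

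Only schemes used with gain zero can join those of kind (1) at $o$. Apply proposition \ref{fat}(b) at $o$ if $\rho\geq1$, and semicontinuity elsewhere. At $o$ the gain $\rho^2-\rho$ holds in any case for $\ell=\rho^2+\rho$, by lemma \ref{rank}(c). The whole limit thus has gain $\gamma\geq m-\Lambda$ on an interval $[\alpha,\beta]$, where
$$\Lambda=(z+1)a-\rho^2+\rho .$$

If we stopped early, then $\alpha>N-2\rho-6$. If we reached the end, then
$$\beta-\Lambda\geq\sum_{\text{kind (1)}}n_x-\tbinom{\rho+1}2+\sum_{\text{other points}}e_x ,$$
where $A_{n_x}$ is the type of $x$. Here $n_x\geq\delta_x+z$, and $\binom{\rho+1}2<za$ if $a>0$. So the right side is at least $\delta+1$. In both cases (\ref{basic}) gives
$$c\geq\min(\delta+1,\ N-\Lambda-2\rho-6).$$

By the maximality of $\rho$, we have $a<\frac{2(\rho+1)^2}{3z}+2(\rho+1)$. For $z=3$ this gives $\Lambda+2\rho+6<(134+115\rho-\rho^2)/9<400$. For $z=2$ it gives $\Lambda+2\rho+6<11\rho+13$, and $\rho\leq\sqrt N$. $\Box$

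\section{The Proof of the Main Theorem}\label{proof}

\subsection{The Identification of the Polynomials}

By propositions \ref{enum} and \ref{univ}, there is a polynomial $T'_\delta$ which counts the $\delta$-nodal curves for all $\delta$-regular bundles over $\Bbbk$. We show that $T'_\delta=T_\delta$.

Suppose that $(M,L)$ lifts to the Witt ring of $\Bbbk$, and that $L$ is $(2\delta+1)$-very ample on both fibers. Form the closure $X_\delta$ over the Witt ring. It is flat, so the integral of $c_{2\delta}({\bf E}_{[\delta]})$ is the same on its two fibers.

The closed fiber might have extra components where the points collide. But lemma \ref{semi} holds in mixed characteristic, so the proof of proposition \ref{enum} applies to the whole closed fiber. By proposition \ref{all}, the integral on that fiber is $\delta!\,T'_\delta$. By theorem \ref{kst} and proposition \ref{enum}, the integral on the generic fiber is $\delta!\,T_\delta$.

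It remains to see that the Chern numbers of such pairs are Zariski dense. Let $M$ be the blowing up of $C\times{\bf P}^1$ at $e$ points, where $C$ has genus $g$. It lifts, and $(c_1^2,c_2)=(8-8g-e,\ 4-4g+e)$. Add large multiples of the two fiber classes to a sufficiently ample liftable bundle. For each such $M$, the resulting pairs $(c_1(L)^2,c_1(L)c_1(M))$ are dense in the plane. Hence $T'_\delta=T_\delta$.

Propositions \ref{all}--\ref{collide} now give all the upper bounds of the main theorem, together with its last assertion. The upper bounds for $\delta=1,2$ in (i) are cases of (ii).

\subsection{The Lower Bounds}

The first example is the one behind the formula of Abramovich and Bertram [AB]; see also the discussion of Hirzebruch surfaces in [KS].

\begin{prop}
For every $p$ and $\delta$ we have $\kappa_p(\delta)\geq\delta$.
\end{prop}

\pf On the Hirzebruch surface ${\bf F}_2$, with negative section $S$ and fiber $R$, take
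$$L=(\delta-1)(S+3R)+(k-\delta+1)(S+2R),\qquad k\geq2\delta+1 .$$
It is a product of $\delta-1$ very ample bundles and a globally generated one, so it is $(\delta-1)$-very ample. As in proposition \ref{enum}, the $\delta$-nodal curves in a general $\delta$-dimensional subsystem $P$ give reduced isolated zeros of the tautological section. Let $\nu$ be the number of these curves.

Since $L\cdot S=\delta-1$, the subsystem $P$ contains exactly one curve $S+C'$. The general $C'$ is smooth and meets $S$ transversally in $\delta+1$ points. A section vanishing at $\delta$ of these points vanishes on $S$. So every ordered choice of $\delta$ of these nodes is also a reduced isolated zero.

Deform $({\bf F}_2,L)$ to $({\bf P}^1\times{\bf P}^1,\cO(k,k+\delta-1))$. As $H^1(L)=0$, the subsystem $P$ deforms to a general one, and all these zeros persist. The new bundle is $\delta$-regular. Hence $\nu+\delta+1\leq T_\delta$. $\Box$

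\begin{prop}
We have $\kappa_p(1)\geq2$ for every $p$, and $\kappa_p(2)\geq3$ for odd $p$.
\end{prop}

\pf Let $q\geq5$ be a power of $p$, and let $M\subset{\bf P}^3$ be the Fermat surface of degree $d=q+1$. As is well known, every tangent plane cuts $M$ with multiplicity $\geq q$ at the point of contact. So $|\cO(1)|$ has no nodal member, whereas $T_1=d(d-1)^2\neq0$.

Now let $p$ be odd and take the $2$-very ample bundle $L=\cO(2)$, so that $|L|={\bf P}^9$. The blowing up $X$ of the diagonal of $M\times M$ maps birationally to $X_2$, by sending a scheme $Z$ of length two to $V(I_Z^2)$. Let $\mathcal I\subset X\times|L|$ be the zero scheme of the tautological section.

In ${\bf P}^3$ the square of the ideal of $Z$ has colength $8$ and imposes $7$ conditions on quadrics. The one relation comes from the divisor $2Z$ on the line spanned by $Z$. So on $M$ we have $h(V(I_Z^2))=5$ if $M$ contains this divisor, and $h(V(I_Z^2))=6$ otherwise.

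The first case occurs on the whole exceptional divisor of $X$. Since $2q>d$, it occurs elsewhere only for pairs of points on the finitely many lines of $M$. Hence $\dim\mathcal I=7$, and the part $\mathcal I_0$ over the exceptional divisor has dimension $7$.

A general point of $\mathcal I_0$ is described as follows. In affine coordinates $M$ is $z=\psi(u,v)$, with $\psi\in\m^q$, and $Z=V(v,u^2)$. The quadric is $v^2+zl$, where $l$ is linear and $l(0)\neq0$. The series $\psi(u,0)$ has order $q$ or $q+1$, so the curve has an isolated double point of type $A_{q-1}$ or $A_q$. Thus $\mathcal I_0\to|L|$ is generically finite, and its image meets every net.

Over a general net, the section therefore has finitely many zeros on the smooth variety $X\times{\bf P}^2$, and at least one lies in $\mathcal I_0$. The zeros have positive multiplicities, with sum $2T_2$. Each binodal curve accounts for two zeros outside $\mathcal I_0$. So there are fewer than $T_2$ binodal curves. $\Box$

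\medskip
This completes the proof of the main theorem. $\Box$

\end{document}
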